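\documentclass[a4paper, reqno]{amsart}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amssymb, enumerate}
\usepackage[colorlinks=true]{hyperref}

\title[Local eventual positivity without a leading eigenvalue]{Local eventual positivity of operator semigroups without a leading eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rg}{rg}
\DeclareMathOperator{\supp}{supp}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
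\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{abstract}
The biharmonic heat equation on $\RR^N$ is locally eventually positive, but the abstract theory of eventual positivity cannot explain this, as it requires a leading eigenvalue. We prove two general theorems which need neither an eigenvalue nor a spectral gap. They concern functions, such as powers, of a self-adjoint operator with a positive heat kernel. The first is a Perron--Frobenius theorem for continuous spectrum: under a cocompact unimodular symmetry, all spectral projections near the bottom of the spectrum are locally positive. The second derives local eventual positivity from a single heat kernel inequality, which cannot be weakened by any unbounded factor. Thus polyharmonic heat equations are locally eventually positive on every normal cover of a closed manifold, every Cayley graph, and every complete manifold of non-negative Ricci curvature. On the other hand, the property fails on a complete surface of bounded geometry.
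\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Statement of main results}
Parabolic equations of order higher than two do not preserve positivity, but positivity may return at large times. Gazzola and Grunau~\cite{GG} found that for the equation $u_t+(-\Delta)^2u=0$ on $\RR^N$ it returns on each compact set, though not on the whole space. We call a semigroup on $L^2(X)$ \emph{locally eventually positive} if, for large $t$, it has continuous integral kernels $k_t$, and for each compact $K\subseteq X$ there is a time $t_K$ with
\begin{equation}\label{eq:LEP}\tag{LEP}
k_t(x,y)>0\qquad\text{for all }x,y\in K\text{ and }t\ge t_K.
\end{equation}

The operator-theoretic criteria for eventual positivity~\cite{DGK1,DGK2,DG,Ar} all rest on a leading eigenvalue with a positive eigenfunction. They therefore miss the example of Gazzola and Grunau, in which there is no eigenvalue. The need for a theory without such spectral assumptions was pointed out by Gl\"uck~\cite{Gl}, and it motivates the work of Mui~\cite{Mui}, who derived consequences of local eventual positivity in that generality. What has been lacking is a general mechanism that produces the property.

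We provide two such mechanisms for self-adjoint generators $-\varphi(H)$. Here $H$ is an operator on $L^2(X)$ with a \emph{positive heat kernel}, for instance the Laplacian of any connected manifold or graph, and $\varphi$ is an \emph{admissible} function, for instance $\varphi(\lambda)=\lambda^\alpha$ with $\alpha>1$ if $H\ge0$. These terms are explained in Definitions~\ref{def:H} and~\ref{def:phi}. We write $\lambda_0=\inf\sigma(H)$, and $q_n$ for the kernel of $e^{-n(H-\lambda_0)}$.

\begin{theorem}\label{thm:intro}
Let $H$ have a positive heat kernel and let $\varphi$ be admissible.
\begin{enumerate}[\upshape(i)]
\item \emph{(Symmetry)} If $H$ is invariant under a proper cocompact action of a unimodular group, then $(e^{-t\varphi(H)})_{t\ge0}$ satisfies~\eqref{eq:LEP}. In fact, for each compact $K$ there is $\varepsilon>0$ such that every non-zero spectral projection of $H$ for a Borel subset of $[\lambda_0,\lambda_0+\varepsilon]$ has a strictly positive kernel on $K\times K$.
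\item \emph{(Heat kernel inequality)} Suppose that there are a point $o$, an excessive function $h$ and a constant $C$ with
\begin{equation}\label{eq:peak}\tag{$*$}
q_n(o,z)\le C\,q_{2n}(o,o)\,h(z)\qquad\text{for all }z\in X\text{ and all large }n\in\NN.
\end{equation}
If $\varphi$ has order $\beta\ge1$ at $\lambda_0$, then $(e^{-t\varphi(H)})_{t\ge0}$ satisfies~\eqref{eq:LEP}. On each compact set its kernel is eventually comparable to $e^{-t\varphi(\lambda_0)}q_{\lceil t^{1/\beta}\rceil}(o,o)$.
\end{enumerate}
\end{theorem}

Part~(i) uses no information on the type of the spectrum or on the decay of the heat kernel. It covers the equation $u_t+(-\Delta)^\alpha u=0$ on the universal cover of every closed manifold, on every unimodular Lie group and on every Cayley graph. It also shows that an invariant elliptic operator of any order generates a locally eventually positive semigroup once one of its resolvents is positivity improving (Corollary~\ref{cor:elliptic}).

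Part~(ii) uses no symmetry. For $h=1$, its hypothesis says that heat released at $o$ stays, up to a constant, hottest at $o$, where it decays in a doubling manner. It covers complete manifolds of non-negative Ricci curvature, manifolds with several Euclidean ends, and Navier boundary conditions on exterior domains.

One might guess that no global hypothesis is needed at all. This is false.

\begin{theorem}\label{thm:intro-neg}
Let $\alpha>1$.
\begin{enumerate}[\upshape(i)]
\item \emph{(Failure on a surface)} There is a complete Riemannian surface of bounded geometry on which $(e^{-t(-\Delta)^\alpha})_{t\ge0}$ does not satisfy~\eqref{eq:LEP}.
\item \emph{(Optimality)} Theorem~\ref{thm:intro}(ii) becomes false for $\varphi(\lambda)=\lambda^\alpha$ if the constant in~\eqref{eq:peak} is replaced by any increasing unbounded function of $n$.
\end{enumerate}
\end{theorem}

\subsection*{Organisation of the article}
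The surface is constructed in Section~\ref{sec:example}. Section~\ref{sec:general}, which can be read independently, contains the two parts of Theorem~\ref{thm:intro} (Theorems~\ref{thm:PF} and~\ref{thm:peak}), their extension to initial data without compact support, and applications. The optimality of~\eqref{eq:peak} is proved in Section~\ref{sec:optimal}.

\subsection*{Notations and terminology}
Throughout, $X$ is a second countable locally compact Hausdorff space with a Radon measure $\mu$ of full support. Functions are real-valued, and integrals without a stated measure are taken over $X$ with respect to $\mu$ in all free variables. We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the inner product and norm of $L^2$, and $a^-=\max\{-a,0\}$. The letters $c,C$ denote positive constants that may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$.

\subsection*{Recent developments in local eventual positivity}
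The result of~\cite{GG} was refined in~\cite{FGG} and extended to all powers $(-\Delta)^\alpha$ on $\RR^N$ in~\cite{FF}. Daners, Gl\"uck and Mui~\cite{DGM} treated integrable data, as well as clamped plates on infinite cylinders. These proofs use explicit kernels or the Fourier transform. For certain higher-order operators on $\RR^N$ and on Lie groups there are also near-diagonal lower bounds due to Davies~\cite{Da} and to ter Elst and Robinson~\cite{tER}. They rely on upper bounds and H\"older estimates for the higher-order kernel itself. On the abstract side, Arora~\cite{Ar} gave sufficient conditions when the spectral bound is an eigenvalue, and Mui~\cite{Mui} showed by an example that it need not be isolated in the spectrum.

In these works the rescaled solution is locally close to a single positive profile. We cannot argue in this way. Ratio limit theorems for heat kernels are available on particular classes of groups~\cite{Av,Wo} and fail on general graphs~\cite{Ko}, and our spaces may carry many positive harmonic functions. We therefore prove positivity without identifying a limit.

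Several classical ideas enter the proofs. For Theorem~\ref{thm:intro}(i) we combine the Perron--Frobenius comparison of $\psi$ with $|\psi|$, the spectral embedding (see~\cite{LOG}) and the mass transport principle~\cite{BLPS}. For Theorem~\ref{thm:intro}(ii) we use the monotonicity of the Hellinger distance under Markov operators, in the spirit of zero--two laws~\cite{De}, and Karamata's polynomial approximation~\cite{Ka}. Building a counterexample from two weakly coupled halves, one scale at a time, follows the pattern of Kozma~\cite{Ko}.

\section{An explicit example}\label{sec:example}

Fix $\alpha>1$. In this section we prove Theorem~\ref{thm:intro-neg}(i) in the following form. Products with flat tori then give examples in all higher dimensions.

\begin{theorem}\label{thm:surface}
There exist a complete connected Riemannian surface $M$ with bounded curvature and positive injectivity radius, functions $0\le f,g\in C_c^\infty(M)$ and times $t_k\to\infty$ such that $\ip{e^{-t_k(-\Delta)^\alpha}f}{g}<0$ for all $k$.
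\end{theorem}

The surface consists of two hyperbolic planes joined by longer and longer handles. At time $t_k$ the solution is governed by the $k$-th handle, which behaves like an interval. The next lemma expresses that an interval can transmit a negative signal from one end to the other.

\begin{lemma}\label{lem:theta}
The function $\Theta(s)=\sum_{j\ge1}(-1)^{j+1}j^2e^{-sj^{2\alpha}}$, $s>0$, takes a negative value.
\end{lemma}
\begin{proof}
The function $\eta(z)=(1-2^{1-z})\zeta(z)$ is entire, grows polynomially in vertical strips, and vanishes at $-2$ and $-4$. For large $\Re z$ we have
\[
\int_0^\infty s^{z-1}\Theta(s)\,ds=\Gamma(z)\,\eta(2\alpha z-2).
\]
As $\eta(-2)=0$, the right-hand side is holomorphic for $\Re z>-1$, and it decays exponentially in vertical strips. Mellin inversion and a shift of the contour give $\Theta(s)=O(s^c)$ as $s\downarrow0$, for every $c<1$. Hence the identity holds for all $\Re z>-1$. At $z=-1/\alpha$ the integral is thus zero, whereas $\Theta(s)>0$ for large $s$.
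\end{proof}

Let $D=-d^2/d\rho^2$ on $(0,1)$ with Dirichlet conditions. For $\ell(\rho)=c_+(1-\rho)+c_-\rho$ and $\tilde\ell(\rho)=\ell(1-\rho)$, expansion in sine series gives
\begin{equation}\label{eq:Lambda}
\ip{D^2e^{-sD^\alpha}\ell}{\tilde\ell}
=2\pi^2\sum_{j\ge1}(-1)^{j+1}j^2e^{-s(\pi j)^{2\alpha}}\bigl(c_+-(-1)^jc_-\bigr)^2 .
\end{equation}
By Lemma~\ref{lem:theta}, we can fix $s>0$ and $\delta>0$ such that~\eqref{eq:Lambda} is negative whenever $c_+>0$ and $0\le c_-\le\delta c_+$.

Let $\HH$ be the hyperbolic plane and $M_0=\HH\times\{+,-\}$. Let $\iota$ exchange the two sheets. Fix a non-zero $0\le f\in C_c^\infty(\HH\times\{+\})$ and put $g=f\circ\iota$. We also fix a rotationally symmetric conformal change of the metric on a punctured unit disc $B(a,1)\setminus\{a\}$. It is to be trivial near the outer circle, and to turn $\overline{B(a,1/2)}\setminus\{a\}$ into the flat cylinder $\TT\times[0,\infty)$, where $\TT=\RR/\ZZ$.

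To \emph{attach a handle} of length $L\ge2$ at $a\in\HH$, we make this change on both sheets, cut both cylinders at height $L/2$, and glue the two boundary circles by $\iota$. Then $\iota$ remains an isometry. The closed unit discs used for different handles are always disjoint from each other and from $\supp f$.

Let $M_k$ be obtained by attaching handles at $a_1,\dots,a_k$. It consists of $k$ flat cylinders and two copies of $Y_k=\HH\setminus\bigcup_jB(a_j,1/2)$, with the modified metric. Since $Y_k$ is connected and agrees with $\HH$ outside a compact set, its Neumann Laplacian has essential spectrum $[1/4,\infty)$ and trivial kernel. Together with the trace theorem, this gives
\begin{equation}\label{eq:poincare}
\|\psi\|_{L^2(Y_k)}+\|\psi\|_{L^2(\partial Y_k)}\le C\|\nabla\psi\|_{L^2(Y_k)}\qquad\text{for all }\psi\in H^1(Y_k).
\end{equation}
For the same reason $-\Delta$ is invertible on $L^2(M_k)$. We call $U=(-\Delta)^{-1}f\ge0$ the \emph{potential} of $M_k$. Its restrictions to the two copies of $Y_k$ are viewed as functions $u_+,u_-$ on $Y_k$, and we call $M_k$ \emph{unbalanced} if $u_-<\delta u_+$ on $Y_k$. The surface $M_0$ is unbalanced, since there $u_-=0<u_+$.

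\begin{lemma}\label{lem:handle}
Let $M_{k-1}$ be unbalanced, and let $M^L$ arise from it by attaching a handle of length $L$ at a fixed point $a=a_k$. For all large $L$, the surface $M^L$ is unbalanced and satisfies $\ip{e^{-t(-\Delta)^\alpha}f}{g}<0$ at $t=sL^{2\alpha}$.
\end{lemma}
\begin{proof}
Write $M^L=W\cup Z$, where $W=Y_k\times\{+,-\}$ and $Z=\TT\times[0,L]$, with $\TT\times\{0\}$ on the sheet $+$. Constants do not depend on $L$. We equip $\mathcal D=H^1(M^L)$ with the inner product $[\psi,\psi']=\int\nabla\psi\cdot\nabla\psi'$. The potential $U^L$ of $M^L$ satisfies $[U^L,\psi]=\ip f\psi$. By~\eqref{eq:poincare} it is therefore bounded in $\mathcal D$ and in $L^2(W)$.

\emph{Step 1: the potential.} Without the middle circle of $Z$, the surface $M^L$ is conformal to $M_{k-1}$ without two closed discs, and these shrink to the points $(a,\pm)$ as $L\to\infty$. The Dirichlet integral and harmonicity are conformally invariant. By elliptic regularity, every sequence $L\to\infty$ thus has a subsequence along which $U^L$ converges, locally uniformly with all derivatives, on $M_{k-1}\setminus\{(a,\pm)\}$. The limit has finite Dirichlet integral, lies in $L^2(W)$, and solves $-\Delta U=f$ away from the two points. Isolated singularities of harmonic functions with finite Dirichlet integral are removable. So the limit is always the potential $U$ of $M_{k-1}$.

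It follows that $v=\delta u^L_+-u^L_-$ is strictly positive on the compact set $\partial Y_k$ for large $L$. Also $v\in H^1(Y_k)$ and $-\Delta v=\delta f\ge0$. Testing with $v^-$ gives $v\ge0$, and the strong maximum principle gives $v>0$. Thus $M^L$ is unbalanced. Moreover, the means of $U^L$ over the two boundary circles of $Z$ converge to $c_\pm:=u_\pm(a)$, and $0\le c_-<\delta c_+$. Let $\ell$ be the corresponding affine function.

\emph{Step 2: the low-lying spectrum.} Consider the self-adjoint operator $S=L^{-2}(-\Delta)^{-1}$ on $\mathcal D$, which satisfies $[S\psi,\psi']=L^{-2}\ip\psi{\psi'}$. Equip $H^1_0(0,1)$ with the norm $\|V'\|$, and define an isometry $J\colon H^1_0(0,1)\to\mathcal D$ by
\[
(JV)(\theta,r)=\sqrt L\,V(r/L)\ \text{ on }Z,\qquad JV=0\ \text{ on }W.
\]
Then $\|JV\|=L\|V\|$. If $\psi$ is orthogonal to $\rg J$ in $\mathcal D$, then its mean over $\TT\times\{r\}$ is affine in $r$. So~\eqref{eq:poincare} and Wirtinger's inequality on $\TT$ give
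\begin{equation}\label{eq:perp}
\|\psi\|^2\le CL\,[\psi,\psi]\qquad\text{for }\psi\in(\rg J)^\perp .
\end{equation}
Consequently $S=JD^{-1}J^*+O(L^{-1/2})$ in operator norm.

Since $f$ vanishes on $Z$, we have $U^L\in(\rg J)^\perp$. The mean of $U^L$ over $\TT\times\{r\}$ is thus $\ell_L(r/L)$, with $\ell_L$ affine and $\ell_L\to\ell$ by Step~1. Hence $[\sqrt L\,SU^L,JV]=\int_0^1\ell_LV\,d\rho$. By~\eqref{eq:perp}, the component of $\sqrt L\,SU^L$ in $(\rg J)^\perp$ has norm $O(L^{-1/2})$. We obtain, in the norm of $\mathcal D$,
\[
\sqrt L\,SU^L=JD^{-1}\ell+o(1),\qquad\sqrt L\,S(U^L\circ\iota)=JD^{-1}\tilde\ell+o(1).
\]
The function $\Psi(b)=b^{-3}\exp(-sb^{-\alpha})$ extends continuously to $[0,\infty)$ with $\Psi(0)=0$. Polynomial approximation therefore gives $\Psi(S)=J\Psi(D^{-1})J^*+o(1)$. For $t=sL^{2\alpha}$ we conclude that
\begin{align*}
L^3\ip{e^{-t(-\Delta)^\alpha}f}{g}
&=L^3\bigl[-\Delta e^{-t(-\Delta)^\alpha}U^L,\,U^L\circ\iota\bigr]\\
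&=\bigl[\Psi(S)\sqrt L\,SU^L,\,\sqrt L\,S(U^L\circ\iota)\bigr]
\longrightarrow\ip{D^2e^{-sD^\alpha}\ell}{\tilde\ell}.
\end{align*}
The limit is negative by the choice of $s$ and $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
Apply Lemma~\ref{lem:handle} inductively with lengths $L_k\ge k+1$, and put $t_k=sL_k^{2\alpha}$. The points $a_k$ are chosen as follows. The function $\xi\mapsto\exp(-t_k|\xi|^{2\alpha})$ is a uniform limit on $\RR$ of even functions $\chi$ with $\hat\chi\in C_c^\infty(\RR)$. If $\supp\hat\chi\subseteq(-R,R)$, then on a complete manifold $\chi(\sqrt{-\Delta})f$ is supported in, and determined by, the $R$-neighbourhood of $\supp f$. This is the finite propagation speed of the wave equation~\cite{CGT}. Hence there is $R_k$ such that $\ip{e^{-t_k(-\Delta)^\alpha}f}{g}<0$ on every complete surface that agrees with $M_k$ on the $R_k$-neighbourhood of $\supp f\cup\supp g$. We attach all later handles away from this neighbourhood.

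Let $M$ be the surface with all the handles. It is connected and is assembled from fixed local models. So it has bounded curvature and positive injectivity radius, and in particular it is complete. By construction, the required inequality holds on $M$ for every $k$.
\end{proof}

\section{General results on local eventual positivity without spectral assumptions}\label{sec:general}

\subsection{Positive heat kernels and admissible functions}

\begin{definition}\label{def:H}
Let $H$ be self-adjoint on $L^2(X,\mu)$ with $\lambda_0=\inf\sigma(H)>-\infty$, and put $T=e^{-(H-\lambda_0)}$. We say that $H$ has a \emph{positive heat kernel} if the following conditions hold.
\begin{enumerate}[(H1)]
\item Each $T^n$, $n\in\NN$, has a continuous kernel $q_n\colon X\times X\to(0,\infty)$, and $q_{m+n}(x,y)=\int q_m(x,z)q_n(z,y)\,d\mu(z)$ for all $x,y$.
\item For each compact $K$ there is $C_K\ge1$ such that $q_1(x,\cdot)\le C_K\,q_2(y,\cdot)$ for all $x,y\in K$.
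\end{enumerate}
A continuous function $h\colon X\to(0,\infty)$ is \emph{excessive} if $\int q_1(x,y)h(y)\,d\mu(y)\le h(x)$ for all $x$.
\end{definition}

These are conditions of local regularity only. They hold for the Friedrichs extension of $-\Delta+V$, with $V$ smooth and bounded below, on every connected Riemannian manifold, complete or not. In that case (H2) is the local parabolic Harnack inequality. On a discrete space, (H2) follows from (H1), because $q_2(y,\cdot)\ge q_1(y,x)\mu(\{x\})q_1(x,\cdot)$. Note that $e^{-tH}$ is only required to be positive at integer times.

\begin{definition}\label{def:phi}
A continuous function $\varphi\colon[\lambda_0,\infty)\to\RR$ is \emph{admissible} if $\varphi(\lambda)>\varphi(\lambda_0)$ for all $\lambda>\lambda_0$ and $\liminf_{\lambda\to\infty}\varphi(\lambda)/\lambda>0$. It has \emph{order} $\beta$ if $(\varphi(\lambda)-\varphi(\lambda_0))/(\lambda-\lambda_0)^\beta$ has a limit $a\in(0,\infty)$ as $\lambda\downarrow\lambda_0$.
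\end{definition}

For $\alpha\ge1$, the function $\lambda^\alpha$ has order $\alpha$ if $\lambda_0=0$, and order $1$ if $\lambda_0>0$.

In the proofs we normalise $\lambda_0=0$ and $\varphi(0)=0$, and we write $q_n^x=q_n(x,\cdot)$. By (H1), the map $x\mapsto q_n^x$ is continuous into $L^2$ and $Tq_n^x=q^x_{n+1}$. By (H2), $q_n^x\le C_Kq^y_{n+1}$ for all $x,y\in K$ and all $n$. If $F$ is a Borel function on $[0,\infty)$ and $e^{2\lambda}F(\lambda)$ is bounded, then $F(H)$ has the continuous symmetric kernel
\[
k_F(x,y)=\ip{e^{2H}F(H)q_1^x}{q_1^y}.
\]
Its diagonal values increase with $F$, and $k_F(x,y)^2\le k_F(x,x)k_F(y,y)$ if $F\ge0$. For large $t$ we may take $F=e^{-t\varphi}$, and we then write $k_t$ for the kernel.

Both main proofs show that certain matrix elements are almost non-negative. Strict positivity then comes from the following splitting. Given a compact set $K$ and $x_0\in K$, put
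\[
w=C_K^{-1}q_1^{x_0},\qquad f_x=q_2^x-w\quad(x\in K).
\]
By (H2), $0\le w\le q_2^x$ and $0\le f_x\le q_2^x$ for all $x\in K$. Every bounded operator $B$ satisfies
\begin{equation}\label{eq:split}
\ip{Bq_2^x}{q_2^y}=\ip{Bw}{w}+\ip{Bf_x}{w}+\ip{Bq_2^x}{f_y}.
\end{equation}

\subsection{A Perron--Frobenius theorem for continuous spectrum}
In this subsection, $G$ is a unimodular second countable locally compact group, for instance any countable discrete group. We assume that $G$ acts continuously and properly on $X$, that it preserves $\mu$, and that $X/G$ is compact.

Take $0\le\chi_0\in C_c(X)$ which does not vanish identically on any orbit, and divide it by the invariant function $\int_G\chi_0(\gamma x)\,d\gamma$. This gives $0\le\chi\in C_c(X)$ with $\int_G\chi(\gamma x)\,d\gamma=1$ for all $x$. If $a\ge0$ is a Borel function on $X\times X$ that is invariant under the diagonal action, then
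\begin{equation}\label{eq:MT}
\iint\chi(x)\,a(x,y)=\iint\chi(y)\,a(x,y).
\end{equation}
This is the mass transport principle. To see it, insert the factor $\int_G\chi(\gamma y)\,d\gamma$ on the left, replace $(x,y)$ by $(\gamma^{-1}x,\gamma^{-1}y)$, and use that Haar measure is invariant under inversion. We now rescale $\chi$ so that $\int\chi=1$, which preserves~\eqref{eq:MT}.

\begin{theorem}\label{thm:PF}
Let $H$ have a positive heat kernel and commute with the action of $G$. Let $K\supseteq\supp\chi$ be compact and put $\varepsilon=1/(24C_K^4)$.
\begin{enumerate}[\upshape(i)]
\item If $F\ge0$ is a bounded Borel function vanishing outside $[\lambda_0,\lambda_0+\varepsilon]$, then
\[
k_F(x,y)\ge\frac{1}{2C_K^2}\,\|k_F\|_\infty\qquad\text{for all }x,y\in K.
\]
\item If $\varphi$ is admissible, then $k_t(x,y)\ge(4C_K^2)^{-1}\|k_t\|_\infty>0$ for all $x,y\in K$ and all large $t$.
\end{enumerate}
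Here $\|\cdot\|_\infty$ is the supremum over all of $X\times X$.
\end{theorem}
\begin{proof}
(i): All kernels that occur are $G$-invariant, and every orbit meets $\supp\chi$. Hence $N:=\|k_F\|_\infty$ equals $k_F(x_0,x_0)$ for some $x_0\in K$.

Let $\xi$ be the kernel of $\sqrt F(H)$. The function $\xi_z=\xi(z,\cdot)=e^H\sqrt F(H)q_1^z$ lies in the spectral subspace of $H$ for $[0,\varepsilon]$, and $\ip{\xi_x}{\xi_y}=k_F(x,y)$. Since $\|T\|=1$, for every fixed $z$ we have
\begin{align*}
2\iint q_6(x,y)\bigl(\xi(z,x)\xi(z,y)\bigr)^-\,d\mu(x)\,d\mu(y)
&=\ip{T^6|\xi_z|}{|\xi_z|}-\ip{T^6\xi_z}{\xi_z}\\
&\le(1-e^{-6\varepsilon})\|\xi_z\|^2\le6\varepsilon N.
\end{align*}
We integrate against $\chi(z)$ and use~\eqref{eq:MT} to move $\chi$ from $z$ to $x$. As $\xi$ is symmetric, $k_F(x,y)^-\le\int(\xi(z,x)\xi(z,y))^-\,d\mu(z)$, and so
\[
\iint\chi(x)\,q_6(x,y)\,k_F(x,y)^-\le3\varepsilon N.
\]
Next we write $q_6(x,y)=\int q_3(z,x)q_3(z,y)\,d\mu(z)$ and move $\chi$ to the new variable $z$. This gives
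\begin{equation}\label{eq:negative-part}
\iiint\chi(z)\,q_3(z,x)\,q_3(z,y)\,k_F(x,y)^-\le3\varepsilon N.
\end{equation}

Suppose that $0\le f\le q_2^{x'}$ and $0\le g\le q_2^{y'}$ for some $x',y'\in K$. Then $f,g\le C_Kq_3^z$ for every $z\in\supp\chi$, so~\eqref{eq:negative-part} yields
\[
\ip{F(H)f}{g}\ge-\iint f(x)g(y)\,k_F(x,y)^-\ge-3C_K^2\varepsilon N.
\]
This applies to the last two terms of~\eqref{eq:split} with $B=F(H)$. The first term there is at least $C_K^{-2}e^{-2\varepsilon}k_F(x_0,x_0)$. For $x,y\in K$ we obtain
\[
\ip{F(H)q_2^x}{q_2^y}\ge\bigl(C_K^{-2}e^{-2\varepsilon}-6C_K^2\varepsilon\bigr)N\ge\frac{N}{2C_K^2}.
\]
Finally we apply this to $e^{4\lambda}F(\lambda)$ in place of $F$. The left-hand side becomes $k_F(x,y)$, and $N$ does not decrease.

(ii): Split $e^{-t\varphi}=F_t+R_t$, where $F_t=e^{-t\varphi}\mathbf 1_{[0,\varepsilon]}$. There is $b>0$ with $\varphi(\lambda)\ge b\lambda$ for $\lambda\ge\varepsilon$. If $bt\ge2$, then $0\le R_t(\lambda)\le e^{-(bt-2)\varepsilon}e^{-2\lambda}$. Since $q_2$ is bounded by invariance, $\|k_{R_t}\|_\infty\le Ce^{-b\varepsilon t}$.

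Choose $\varepsilon'\in(0,\varepsilon]$ such that $\varphi\le b\varepsilon/2$ on $[0,\varepsilon']$. The spectral projection for $[0,\varepsilon']$ is non-zero, because $0\in\sigma(H)$. Hence $\|k_{F_t}\|_\infty\ge ce^{-b\varepsilon t/2}$. So $\|k_{R_t}\|_\infty=o(\|k_{F_t}\|_\infty)$, and the claim follows from~(i).
\end{proof}

For elliptic operators on closed manifolds, a positive Green function leads to eventual positivity by way of the principal eigenfunction. Theorem~\ref{thm:PF} gives the non-compact counterpart, for operators that need not be functions of a second-order operator. Recall that an operator is \emph{positivity improving} if it maps every non-zero $f\ge0$ to a function that is strictly positive almost everywhere.

\begin{corollary}\label{cor:elliptic}
Let $X$ be a Riemannian manifold on which $G$ acts by isometries. Let $\mathcal L$ be a $G$-invariant self-adjoint realisation of an elliptic differential operator of any positive order with smooth real coefficients. If $(\mathcal L-\nu)^{-1}$ is positivity improving for one real number $\nu<\inf\sigma(\mathcal L)$, then $(e^{-t\mathcal L})_{t\ge0}$ satisfies~\eqref{eq:LEP}.
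\end{corollary}
\begin{proof}
Put $R=(\mathcal L-\nu)^{-1}$. For large $j$, elliptic regularity shows that $R^j$ maps $L^2$ continuously into $C^1(X)$. So $R^jf(x)=\ip f{e_x}$, where $x\mapsto e_x\in L^2$ is continuous. We have $e_x\ge0$, and $e_x\ne0$ because $C_c^\infty(X)\subseteq\rg R^j$. Let $l=2j+1$ and $H=l\log(\mathcal L-\nu)$. Then $e^{-nH}=R^{nl}$ has the kernel $\ip{R^{nl-2j}e_x}{e_y}>0$, and (H1) follows.

Let $K'$ be a compact neighbourhood of a compact set $K$. We claim that
\[
\sup_{x\in K}q_1(x,z)\le C\int_{K'}q_1(x',z)\,d\mu(x')\qquad\text{for all }z\in X.
\]
For $z\in K'$ this holds by continuity and strict positivity. For $z\notin K'$ it is an interior elliptic estimate, since $(\mathcal L-\nu)^lq_1^z=0$ in the interior of $K'$. As $q_1$ is bounded below on $K\times K'$, the right-hand side is at most $Cq_2(y,z)$ for all $y\in K$. This proves (H2). Finally $\mathcal L=\varphi(H)$ with the admissible function $\varphi(\lambda)=\nu+e^{\lambda/l}$.
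\end{proof}

\subsection{Local eventual positivity from a heat kernel inequality}
We now drop all symmetry. Let $H$ have a positive heat kernel, fix $o\in X$ and an excessive function $h$, and put
\[
m(n)=q_n(o,o),\qquad m^*(n)=\sup_{z\in X}\frac{q_n(o,z)}{h(z)},\qquad\|f\|_h=\int|f|\,h .
\]
Integrating $q_1^o\le C_Kq_2^y$ against $h(y)$ over a compact neighbourhood $K$ of $o$ shows that $m^*(1)<\infty$. Since $h$ is excessive, $m^*$ is non-increasing, $T$ is contractive for $\|\cdot\|_h$, and $\|q_n^o\|_h\le h(o)$. Also $m(n)=\ip{T^{n-2}q_1^o}{q_1^o}$ is non-increasing for $n\ge2$. Condition~\eqref{eq:peak} states that $m^*(n)\le Cm(2n)$.

\begin{theorem}\label{thm:peak}
Assume~\eqref{eq:peak}, and let $\varphi$ be admissible of order $\beta\ge1$. For each compact $K$ there is $t_K$ such that
\[
k_t(x,y)\asymp e^{-t\varphi(\lambda_0)}\,m(\lceil t^{1/\beta}\rceil)\qquad\text{uniformly for }x,y\in K\text{ and }t\ge t_K.
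\]
\end{theorem}

A diagonal matrix element $\ip{T^nu}{u}$ has a positive spectral measure, whereas the spectral measure of $\ip{T^nf}{g}$ is only signed. The key observation is that, for positive $f$ and $g$, the latter matrix element is asymptotically a diagonal one. Neither this lemma nor the proposition after it uses~\eqref{eq:peak}.

\begin{lemma}\label{lem:geometric}
Let $0\le f,g\le C_0q_3^o$ and $\delta>0$. Then there are $j\in\NN$ and $u\in L^2$ such that
\[
\bigl|\ip{T^{2n}f}{g}-\ip{T^{2n-2j}u}{u}\bigr|\le\delta\,m^*(n)\qquad\text{for all }n\ge j.
\]
\end{lemma}
\begin{proof}
Consider the geometric means $u_n=(T^nf\cdot T^ng)^{1/2}$, and put $d_n=\frac12T^n(f+g)-u_n\ge0$. Then $\|u_n\|^2=\ip{T^{2n}f}{g}$ and $\|d_n\|_h<\infty$. For $n\ge j$, the Cauchy--Schwarz inequality for the positive kernel of $T^{n-j}$ gives
\[
0\le u_n-T^{n-j}u_j=T^{n-j}d_j-d_n.
\]
Integrating against $h$, we find
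\[
\|u_n-T^{n-j}u_j\|_h\le\|d_j\|_h-\|d_n\|_h .
\]
In particular $\|d_n\|_h$ is non-increasing. The right-hand side is thus at most $\varepsilon_j:=\|d_j\|_h-\lim_n\|d_n\|_h$, and $\varepsilon_j\to0$. Moreover $u_n\le C_0q^o_{n+3}\le C_0m^*(n)h$. Therefore
\[
0\le\|u_n\|^2-\|T^{n-j}u_j\|^2\le2\int u_n\,(u_n-T^{n-j}u_j)\le2C_0\,\varepsilon_j\,m^*(n).
\]
It remains to take $u=u_j$ with $j$ large.
\end{proof}

For $\Phi\in C[0,1]$, put $B_n(\Phi)=T^{2n}\Phi(T^{2n})$. If $|f|\le C_0q_3^o$, then $|T^nf|\le C_0m^*(n)h$, and so $\|T^nf\|^2\le C_0m^*(n)\|f\|_h$. Hence
\begin{equation}\label{eq:Bn}
|\ip{B_n(\Phi)f}{g}|\le C_0\|\Phi\|_\infty\,m^*(n)\,\|f\|_h^{1/2}\|g\|_h^{1/2}\qquad\text{if }|f|,|g|\le C_0q_3^o.
\end{equation}

\begin{proposition}\label{prop:asymp}
If $0\le\Phi\in C[0,1]$ and $0\le f,g\le C_0q_3^o$, then
\[
\liminf_{n\to\infty}\frac{\ip{B_n(\Phi)f}{g}}{m^*(n)}\ge0.
\]
\end{proposition}
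\begin{proof}
By~\eqref{eq:Bn} and the Weierstrass theorem, we may assume that $\Phi(r)=\sum_ic_ir^i$ is a polynomial which is non-negative on $[0,1]$. Given $\delta>0$, we apply Lemma~\ref{lem:geometric} at the times $(i+1)n$. For $n\ge j$ this gives
\[
\ip{B_n(\Phi)f}{g}\ge\ip{T^{2n-2j}\Phi(T^{2n})u}{u}-\delta\,m^*(n)\sum_i|c_i| .
\]
The first term on the right is non-negative by the spectral theorem, and $\delta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:peak}]
By~\eqref{eq:peak}, $m(n)\le h(o)m^*(n)\le Cm(2n)$. Together with monotonicity, this shows that
\begin{equation}\label{eq:doubling}
m^*(n)\asymp m(n)\asymp m(n')\qquad\text{for large }n,n'\text{ with }n'\asymp n.
\end{equation}
We may assume that $o\in K$. Then $q_2^x\le C_Kq_3^o$ for all $x\in K$.

\emph{Step 1: rescaling.} There is $b>0$ with $\varphi(\lambda)\ge b\min\{\lambda^\beta,\lambda\}$ for all $\lambda\ge0$. Choose $\gamma>0$ with $b(3\gamma)^{-\beta}\ge4$, and let $n=n(t)=\lceil\gamma t^{1/\beta}\rceil$. Define $\Phi_t(0)=\Phi(0)=0$ and, for $s\ge0$,
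\[
\Phi_t(e^{-s})=\exp\Bigl(s+\frac{2s}{n}-t\varphi\Bigl(\frac s{2n}\Bigr)\Bigr),\qquad
\Phi(e^{-s})=\exp\Bigl(s-a\Bigl(\frac s{2\gamma}\Bigr)^\beta\Bigr),
\]
with $a$ as in Definition~\ref{def:phi}. For large $t$ and $s\ge1$ we have $t\varphi(s/2n)\ge bt(2n)^{-\beta}s\ge4s$, and hence $\Phi_t(e^{-s})\le e^{-s}$. Also $\Phi_t(e^{-s})\to\Phi(e^{-s})$ uniformly for bounded $s$. Thus $\Phi_t\to\Phi$ in $C[0,1]$, and $\Phi>0$ on $(0,1]$.

By construction $B_n(\Phi_t)=e^{4H-t\varphi(H)}$. So~\eqref{eq:Bn} gives
\begin{equation}\label{eq:rescaled}
k_t(x,y)=\ip{B_n(\Phi_t)q_2^x}{q_2^y}=\ip{B_n(\Phi)q_2^x}{q_2^y}+o(m^*(n))
\end{equation}
uniformly on $K\times K$. The upper bound in the theorem follows from~\eqref{eq:Bn} and~\eqref{eq:doubling}.

\emph{Step 2: the error terms.} We use~\eqref{eq:split} with $x_0=o$ and $B=B_n(\Phi)$. Let $E_n(x,y)$ be the sum of its last two terms, divided by $m^*(n)$. Proposition~\ref{prop:asymp} gives $\liminf_nE_n(x,y)\ge0$ for all $x,y\in K$. By dominated convergence, $x\mapsto q_2^x$ is continuous on $K$ for the norm $\|\cdot\|_h$. So~\eqref{eq:Bn} shows that the functions $E_n$ are equicontinuous on $K\times K$. Hence $\liminf_n\min_{K\times K}E_n\ge0$.

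\emph{Step 3: the main term.} Let $\nu_n$ be the spectral measure of $T^{2n}$ for the unit vector $T^nw/\|T^nw\|$. It is a probability measure on $[0,1]$ with mean $m(4n+2)/m(2n+2)$. By~\eqref{eq:doubling} the mean is at least some $c_0>0$, and so $\nu_n([c_0/2,1])\ge c_0/2$. As $\Phi$ has a positive minimum on $[c_0/2,1]$, we get
\[
\ip{B_n(\Phi)w}{w}=C_K^{-2}\,m(2n+2)\int_{[0,1]}\Phi\,d\nu_n\ge c\,m^*(n).
\]
With Step~2, \eqref{eq:rescaled} and~\eqref{eq:doubling}, this proves the lower bound.
\end{proof}

\subsection{Initial data and applications}
Property~\eqref{eq:LEP} gives a time to positivity that is uniform over all positive data supported in $K$. It also yields local eventual positivity of individual orbits, in the sense of~\cite{Mui}, for a much larger class of data. In the setting of Theorem~\ref{thm:PF} put $\rho=1$, and in that of Theorem~\ref{thm:peak} put
\[
\rho(z)=\sup_{n\ge2}\bigl(q_n(z,z)/q_n(o,o)\bigr)^{1/2}.
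\]
This weight is locally bounded, because $q_n(z,z)\le C_K^2q_{n+2}(o,o)$ for $z,o\in K$.

\begin{corollary}\label{cor:data}
Assume the hypotheses of Theorem~\ref{thm:PF}(ii) or of Theorem~\ref{thm:peak}. Let $0\le f\in L^2$ be non-zero with $\int f\rho<\infty$. Then, on each compact set, $e^{-t\varphi(H)}f$ is strictly positive for all large $t$.
\end{corollary}
\begin{proof}
For large $t$ we have $k_t(z,z)\le C\rho(z)^2k_t(o,o)$ for all $z$. In the first setting, with any $o$, this is contained in Theorem~\ref{thm:PF}(ii). In the second it follows from $k_t(z,z)\le\|\Phi_t\|_\infty\,q_{2n+4}(z,z)$.

Let $K$ be compact with $\int_Kf>0$. For large $t$ we then have $k_t\ge c\,k_t(o,o)$ on $K\times K$, and $|k_t(x,z)|\le C\rho(z)k_t(o,o)$ for $x\in K$ and $z\in X$. Choose a compact set $K'\supseteq K$ with $C\int_{X\setminus K'}f\rho<c\int_Kf$. Once $k_t>0$ on $K'\times K'$, every $x\in K$ satisfies
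\[
\int k_t(x,z)f(z)\,d\mu(z)\ge k_t(o,o)\Bigl(c\int_Kf-C\int_{X\setminus K'}f\rho\Bigr)>0.\qedhere
\]
\end{proof}

\begin{example}\label{ex:applications}
In cases (i)--(iii) below, the equation $u_t+(-\Delta)^\alpha u=0$ is locally eventually positive for every $\alpha>1$. All spaces are assumed to be connected.
\begin{enumerate}[(i)]
\item Theorem~\ref{thm:PF} applies to normal Riemannian covers of closed manifolds, Cayley graphs of finitely generated groups, unimodular Lie groups with left-invariant metrics, and symmetric spaces of non-compact type. By Corollary~\ref{cor:data}, all non-zero positive data in $L^1\cap L^2$ are allowed. On the manifolds in this list, Corollary~\ref{cor:elliptic} also applies to $(1-\Delta)a(1-\Delta)$ for every smooth invariant function $a>0$.

\item Let $X$ be a complete non-compact manifold with heat kernel $p_t$. Suppose that the volume $V(x,r)$ of balls is doubling, and that $p_t(x,x)\le C/V(x,\sqrt t)$ for all $x$ and $t$. Then $p_t(x,z)\le C/V(x,\sqrt t)$ for all $z$ by~\cite{Gr}, and $p_t(x,x)\ge c/V(x,\sqrt t)$ by~\cite{CG}. So $\lambda_0=0$ and~\eqref{eq:peak} holds with $h=1$. On compact sets, and for large $t$, we obtain
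\[
k_t(x,y)\asymp V(o,t^{1/(2\alpha)})^{-1}.
\]
This includes all such manifolds of non-negative Ricci curvature~\cite{LY}. It also includes connected sums of copies of $\RR^N$, $N\ge3$, which carry non-constant bounded harmonic functions.

\item Let $\Delta$ be the Dirichlet Laplacian on an unbounded inner uniform domain in $\RR^N$. Examples are smooth exterior domains and domains above Lipschitz graphs. By~\cite{GS}, there is a positive harmonic function $h$ such that $h^2dx$ is doubling and $p_t(x,y)/(h(x)h(y))$ satisfies two-sided Gaussian bounds for this measure and the inner distance. This gives~\eqref{eq:peak}. For $\alpha=2$ the equation is the biharmonic heat equation with the Navier conditions $u=\Delta u=0$.

\item Condition~\eqref{eq:peak} always holds if $\lambda_0$ is an eigenvalue of $H$, isolated or not. Indeed, the normalised positive eigenfunction $h$ is excessive, and we have $m^*(n)\le m^*(1)$ and $m(2n)\ge h(o)^2$. So Theorem~\ref{thm:peak} contains both the case of a leading eigenvalue and that of $\RR^N$.
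\end{enumerate}
\end{example}

\section{Optimality of the heat kernel inequality}\label{sec:optimal}

It remains to prove Theorem~\ref{thm:intro-neg}(ii). The example also shows that a two-sided power bound for $q_n(o,o)$ does not suffice for local eventual positivity.

\begin{theorem}\label{thm:optimal}
Let $\alpha>1$, and let $\omega\colon[1,\infty)\to[1,\infty)$ be increasing and unbounded. There are a countable set $X$, a bounded operator $H$ on $\ell^2(X)$ with $\lambda_0=0$ and positive heat kernel $p_t$, a point $o$ and an excessive function $h$ such that
\[
p_t(o,o)\asymp t^{-3/2},\qquad p_t(o,z)\le C\omega(t)\,p_{2t}(o,o)\,h(z)\qquad(t\ge1,\ z\in X),
\]
but $(e^{-tH^\alpha})_{t\ge0}$ does not satisfy~\eqref{eq:LEP}.
\end{theorem}

For large $t$, the constant $C$ can be removed by applying the theorem to $\sqrt\omega$.

\begin{proof}
\emph{Step 1: construction.} Choose $\tau_1\ge4$ and $\tau_{k+1}\ge4\tau_k$ such that $\tau_{k+1}/\tau_k\to\infty$ and
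\begin{equation}\label{eq:tau}
2^k(\tau_k+t)^{-3/2}\le\omega(t)\,t^{-3/2}\qquad\text{for all }t\ge1.
\end{equation}
This is possible, since the inequality is trivial once $\omega(t)\ge2^k$.

Let $X$ be the disjoint union of $\{o,o'\}$, $Z_0=\NN$, and copies $Z_k$ of $\{1,2,3\}$ for $k\ge1$. Let $H_0$ and $D$ be the tridiagonal matrices with entries $(-1,2,-1)$ on $\NN$ and on $\{1,2,3\}$, respectively. With a large number $\kappa\ge3$ to be chosen, put
\[
H=\begin{pmatrix}\kappa I&-V^*\\-V&H'\end{pmatrix},\qquad H'=H_0\oplus\bigoplus_{k\ge1}\tau_k^{-1}D,
\]
where the first block acts on $\ell^2(\{o,o'\})$. The matrix $V$ has the entry $1$ between $o$ and $1\in Z_0$. For $k\ge1$ it has the entry $\tau_k^{-3/4}$ between $o$ and $1\in Z_k$, and also between $o'$ and $3\in Z_k$. Its other entries vanish. Thus $H$ is bounded, and $\kappa-H$ is an irreducible matrix with non-negative entries. So $H$ has a positive heat kernel.

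Put $h(o)=h(o')=1$, $h(j)=j+1$ on $Z_0$, and $h=2^{-k}\tau_k^{3/4}$ on $Z_k$. From $\kappa\ge3$ and $\tau_k\ge4^k$ we get $Hh\ge0$ pointwise. Hence $e^{-tH}h\le h$, and $\lambda_0\ge0$ by Schur's test.

\emph{Step 2: heat kernel bounds.} Constants $C$ are independent of $\kappa$. Let $r(t)=(1+t)^{-3/2}$. We have
\[
e^{-tH_0}(1,j)=\frac2\pi\int_0^\pi e^{-2t(1-\cos\theta)}\sin\theta\,\sin j\theta\,d\theta\le Cj\,r(t),
\]
and $e^{-tH_0}(1,1)\asymp r(t)$. Also $\|e^{-sD}\|\le e^{-s/2}$, and $\sum_k\tau_k^{-3/2}e^{-t/(2\tau_k)}\le Cr(t)$ because $(\tau_k)$ is lacunary. So the entries of the $2\times2$ matrix $W(t)=V^*e^{-tH'}V$ lie between $0$ and $Cr(t)$.

Let $P(t)$ be the compression of $e^{-tH}$ to $\ell^2(\{o,o'\})$, and let $E(t)=e^{-\kappa t}I$. Duhamel's formula gives $P=E+E*W*P$, with convolution on $[0,\infty)$. We iterate this, using $r*r\le Cr$ and $e^{-\kappa\,\cdot}*r\le C\kappa^{-1}r$. For large $\kappa$ we obtain, entrywise,
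\begin{equation}\label{eq:dyson}
0\le P-E-E*W*E\le C\kappa^{-3}r,\qquad0\le E*W*E\le C\kappa^{-2}r.
\end{equation}
Since $W(t)(o,o)\ge e^{-tH_0}(1,1)$, it follows that $p_t(o,o)\asymp t^{-3/2}$ for fixed $\kappa$ and $t\ge1$. In particular $\lambda_0=0$, and $h$ is excessive.

For $z\notin\{o,o'\}$, Duhamel's formula reads $p_t(o,z)=\int_0^t\bigl(P(t-s)V^*e^{-sH'}\bigr)(o,z)\,ds$. On $Z_0$ this is at most $Ch(z)r(t)$. On $Z_k$ it is at most
\[
C\tau_k^{-3/4}\int_0^tr(t-s)e^{-s/(2\tau_k)}\,ds\le C\tau_k^{-3/4}(1+t/\tau_k)^{-3/2}=C\,h(z)\,2^k(\tau_k+t)^{-3/2}.
\]
By~\eqref{eq:tau}, the asserted bound for $p_t(o,z)$ follows.

\emph{Step 3: failure of positivity.} Let $F(\lambda)=e^{-s_0\lambda^\alpha}$. Diagonalising $D$, we find
\[
F(D)(1,3)=\tfrac14\bigl(F(2-\sqrt2)-2F(2)+F(2+\sqrt2)\bigr).
\]
As $\lambda^\alpha$ is strictly convex, we can fix a small $s_0>0$ for which this number is negative.

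We have $W(t)(o,o')=\sum_j\tau_j^{-3/2}e^{-tD/\tau_j}(1,3)$. Since $\tau_{k+1}/\tau_k\to\infty$, it follows that $\tau_k^{3/2}W(s\tau_k)(o,o')\to e^{-sD}(1,3)$, locally uniformly in $s>0$. The function $E*E$ decays exponentially and has integral $\kappa^{-2}I$. So~\eqref{eq:dyson} gives
\begin{equation}\label{eq:limit}
\limsup_{k\to\infty}\bigl|\kappa^2\tau_k^{3/2}p_{s\tau_k}(o,o')-e^{-sD}(1,3)\bigr|\le C\kappa^{-1}\qquad\text{for all }s\ge1.
\end{equation}

Given $\delta>0$, the Weierstrass theorem provides a finite sum $Q(\lambda)=\sum_{i\ge1}c_ie^{-i\lambda}$ with $|F(\lambda)-Q(\lambda)|\le\delta e^{-\lambda}$ on $[0,\infty)$. By the Cauchy--Schwarz inequality and~\eqref{eq:dyson}, for large $k$,
\[
|(F-Q)(\tau_kH)(o,o')|\le\delta\bigl(p_{\tau_k}(o,o)\,p_{\tau_k}(o',o')\bigr)^{1/2}\le C\delta\kappa^{-2}\tau_k^{-3/2}.
\]
Combining this with~\eqref{eq:limit} for $s=1,2,\dots$, we obtain
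\[
\limsup_{k\to\infty}\kappa^2\tau_k^{3/2}F(\tau_kH)(o,o')\le F(D)(1,3)+C\delta+C\kappa^{-1}\sum_i|c_i|.
\]
We first choose $\delta$ small and then $\kappa$ large, so that the right-hand side is negative. Then $e^{-tH^\alpha}(o,o')<0$ at $t=s_0\tau_k^\alpha$ for all large $k$.
\end{proof}

\begin{remark}
Both parts of Theorem~\ref{thm:intro} use self-adjointness in an essential way, and we have no counterpart for general generators on Banach lattices. We also do not know whether Theorem~\ref{thm:PF}(ii) holds for groups that are not unimodular. Unimodularity enters only through~\eqref{eq:MT}.
\end{remark}

\end{document}
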